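\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LC}{L_{C_\ell^{(1)}}}
\newcommand{\LA}{L_{A_{2\ell-1}^{(1)}}}
\newcommand{\LS}{L_{A_1^{(1)}}}
\newcommand{\tLC}{\widetilde L_{C_\ell^{(1)}}}
\newcommand{\tLA}{\widetilde L_{A_{2\ell-1}^{(1)}}}

\title[Normal forms and commutants at level $-1$]{Normal forms and the vertex algebra $M(1)^+$\\ as a commutant at level $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69, 17B67}

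\begin{document}

\begin{abstract}
We give a short proof of the theorem of Adamovi\'c and Per\v se which realizes $M(1)^+$ as a commutant of affine vertex algebras of level $-1$ in $\LC(-\frac12\Lambda_0)^{\otimes 2}$. The commutant is determined by one change of symplectic basis over $\C[[t]]$. The conformal embedding of $\LC(-\Lambda_0)$ into $\LA(-\Lambda_0)$ then follows without calculation, and we obtain its decomposition without classifying modules.
\end{abstract}

\maketitle

\section{Introduction}

Commutants and orbifolds are two basic sources of $\mathcal W$-algebras, and some vertex algebras arise in both ways. One of them is $M(1)^+$, the $\Z_2$-orbifold of the Heisenberg vertex algebra $M(1)$ (cf.~\cite{DN}). Put
\[
W=\LC(-\tfrac12\Lambda_0)\otimes \LC(-\tfrac12\Lambda_0),
\]
and let $\tLC(-\Lambda_0)$ be its diagonal affine subalgebra. Adamovi\'c and Per\v se \cite{AP} proved that
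\begin{equation}\label{main}
\Com\big(\LS(-\Lambda_0)^{\otimes\ell},W\big)\cong M(1)^+,
\qquad
\Com\big(\tLC(-\Lambda_0),W\big)\cong M(1)^+,
\end{equation}
where $M(1)$ has rank $\ell$ in the first formula and rank $1$ in the second. For $\ell\ge2$ they also found a conformal embedding with decomposition
\begin{equation}\label{dec}
\LA(-\Lambda_0)=\LC(-\Lambda_0)\oplus \LC(-2\Lambda_0+\Lambda_2),
\end{equation}
and deduced that, with $M(1)$ of rank $\ell-1$,
\begin{equation}\label{third}
\Com\big(\LS(-\Lambda_0)^{\otimes\ell},\LC(-\Lambda_0)\big)\cong M(1)^+ .
\end{equation}
For later uses of \eqref{dec} see \cite{KW,ALY}. In this paper we give simpler proofs of \eqref{main}--\eqref{third}.

Two approaches to \eqref{main} are known, and both work in a Weyl vertex algebra. In \cite{AP} the Sugawara vectors are expanded in free fields in order to split the Virasoro vector, and the commutant is then found from the conformal weights of Heisenberg highest weight vectors. Linshaw, Schwarz and Song \cite{LSS2}, following Lian and Linshaw \cite{LL}, pass to leading terms. This reduces a much larger class of commutant problems to the invariant theory of arc spaces, which they develop in \cite{LSS1} by means of Luna's slice theorem (see also \cite{LS}).

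We borrow the passage to leading terms, and observe that in the present case only linear algebra remains. Over $\C[[t]]$, a symplectic change of basis takes a generic row $x$ and column $y$ to
\[
(q,0,\dots,0),\qquad (1,0,\dots,0)^T,\qquad\text{where } q=xy .
\]
An invariant polynomial is therefore a polynomial in the coefficients of $q$, and these are the leading terms of the Heisenberg generators. This proves both formulas in \eqref{main} at once, and likewise one formula for each partition of $\ell$. The idea of restricting invariants to a section is classical; see Kostant \cite{Ko} and, for truncated current algebras, Ra\"is and Tauvel \cite{RT}.

The identities between Virasoro vectors, which are the starting point of \cite{AP}, now become consequences of the commutant theorem. For \eqref{dec} we use an elementary form of the fusion rule argument of \cite{AP}. There the argument depends on a classification of irreducible modules, obtained from a determinantal singular vector. The general criteria of \cite{AP2} give conformality, but for this decomposition that paper refers back to \cite{AP}. We replace the classification by the remark that $V_{C_\ell}(\omega_1+\omega_3)$ does not occur in the symmetric square of $V_{C_\ell}(\omega_2)$. Finally, a second normal form shows that the free field realizations of both affine vertex algebras are simple. This was first proved in \cite{AP3}, again from a classification of modules and fusion rules. The further results of \cite{AP} on irreducible modules are neither used nor reproved here.

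\section{Preliminaries}

We refer to \cite{K} for vertex algebras. A vector $v\in V$ \emph{commutes} with a subalgebra $U\subset V$ if $u_nv=0$ for all $u\in U$ and $n\ge0$. It is enough to test this on generators of $U$. Such vectors form the subalgebra $\Com(U,V)$.

For a finite-dimensional space $\h$ with a nondegenerate symmetric form, $M_\h(1)$ is the Heisenberg vertex algebra, and $M_\h(1)^+$ is the fixed point subalgebra of the involution induced by $h\mapsto-h$. The positive modes act on $M_\h(1)$ as partial derivatives. Hence, for an orthogonal sum $\h=\h'\oplus\h''$,
\begin{equation}\label{heis}
\Com\big(M_{\h'}(1),M_\h(1)\big)=M_{\h''}(1).
\end{equation}

We write $V_{X_n}(\mu)$ and $L_{X_n^{(1)}}(\Lambda)$ for irreducible highest weight modules, and $\omega_i$ and $\Lambda_i$ for the fundamental weights. By convention $C_1=A_1$. The Sugawara vector $\omega'$ of an affine vertex algebra of level $\kappa\ne-h^\vee$ satisfies
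\begin{equation}\label{primary}
X(n)\omega'=\delta_{n,1}X\qquad(n\ge0)
\end{equation}
for every current $X$ of that algebra, and the same holds in $M_\h(1)$. On a highest weight vector of weight $\mu$ which is killed by all positive modes, the Sugawara operator $L(0)$ has the eigenvalue
\begin{equation}\label{casimir}
\frac{(\mu,\mu+2\rho)}{2(\kappa+h^\vee)} .
\end{equation}

We quote three further facts. They serve only to identify our subalgebras and modules with simple ones.
\begin{itemize}
\item[(F1)] The even part of the Weyl vertex algebra $M_\ell$ of rank $\ell$ is $\LC(-\frac12\Lambda_0)$, with the quadratic vectors of weight one as currents \cite{FF}.
\item[(F2)] The universal affine vertex algebra of $\mathfrak{sl}_2$ at level $-1$ is simple \cite[Theorem~0.2.1]{GK}.
\item[(F3)] If a simple vertex operator algebra has an automorphism of order two, then the fixed point subalgebra is simple, and the $(-1)$-eigenspace is an irreducible module for it \cite{DM}.
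\end{itemize}

\section{The Lie algebras $\mathfrak{sl}_{2\ell}$ and $\mathfrak{sp}_{2\ell}$}

Put $N=2\ell$. Let $J$ be the antidiagonal matrix with $J_{i,N+1-i}=1$ for $i\le\ell$ and $J_{i,N+1-i}=-1$ for $i>\ell$. It defines the symplectic form $\langle u,v\rangle=u^TJv$ and the involution
\[
\theta(X)=-J^{-1}X^TJ
\]
of $\mathfrak{gl}_N$. The eigenspaces of $\theta$ in $\mathfrak{sl}_N$ give a decomposition, orthogonal for the trace form,
\[
\mathfrak{sl}_N=\g\oplus\p,\qquad \g=\mathfrak{sp}_N .
\]
For $\ell\ge2$ we have $\p\cong V_{C_\ell}(\omega_2)$. Its nonzero weights are $\pm\epsilon_i\pm\epsilon_j$ with $i<j$, each of multiplicity one. In both $\mathfrak{sl}_N$ and $\g$ the trace form is the normalized form, and we use the upper triangular Borel subalgebra. For $\g$ at level $-1$ and $\mu=\sum_i\mu_i\epsilon_i$, the eigenvalue \eqref{casimir} is
\[
\Delta(\mu)=\frac1{4\ell}\sum_{i=1}^{\ell}\mu_i(\mu_i+2\ell+2-2i).
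\]
The next lemma is needed only in Section~\ref{sec:conf}.

\begin{lemma}\label{finite}
Let $\ell\ge2$. Suppose that $V_{C_\ell}(\mu)$ occurs in $\p\otimes\p$ and that $\Delta(\mu)$ is an integer $\ge2$. Then $\Delta(\mu)=2$, and $V_{C_\ell}(\mu)$ does not occur in $S^2\p$.
\end{lemma}

\begin{proof}
The dominant weight $\mu$ is the sum of $\epsilon_1+\epsilon_2$ and a weight of $\p$. This leaves at most six possibilities:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
\mu&0&\omega_2&2\omega_1&\omega_4&\omega_1+\omega_3&2\omega_2\\ \hline
\Delta(\mu)&0&1&1+\frac1\ell&2-\frac2\ell&2&2+\frac1\ell
\end{array}
\]
Thus $\ell\ge3$ and $\mu=\omega_1+\omega_3=2\epsilon_1+\epsilon_2+\epsilon_3$. The only way to write $\mu$ as a sum of two weights of $\p$ is $(\epsilon_1+\epsilon_2)+(\epsilon_1+\epsilon_3)$, so this weight has multiplicity one in $S^2\p$. But $\mu=2\omega_2-(\epsilon_2-\epsilon_3)$ is already a weight of the component $V_{C_\ell}(2\omega_2)\subset S^2\p$.
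\end{proof}

\section{The Weyl vertex algebra and leading terms}

We use the realization of \cite{FF,AP}. The Weyl vertex algebra $M=M_{2\ell}$ is generated by fields with modes $a_i^\pm(r)$, where $1\le i\le N$ and $r\in\frac12+\Z$. Their nonzero brackets are $[a_i^+(r),a_i^-(-r)]=1$, and the positive modes kill $\vac$. Thus $M$ is the polynomial ring in the variables
\[
x_{i,m}=a_i^+(-m-\tfrac12),\qquad y_{i,m}=a_i^-(-m-\tfrac12)\qquad(m\ge0),
\]
and
\[
a_i^+(m+\tfrac12)=\partial/\partial y_{i,m},\qquad a_i^-(m+\tfrac12)=-\partial/\partial x_{i,m}.
\]
Let $\omega$ be the Virasoro vector for which the generating fields are primary of weight $\frac12$.

We identify $X\in\mathfrak{gl}_N$ with the current $-\sum_{i,j}X_{ij}x_{i,0}y_{j,0}\in M$. Its modes are
\begin{equation}\label{modes}
X(n)=-\sum_{i,j}\sum_r X_{ij}:\!a_i^+(r)a_j^-(n-r)\!:\,,
\end{equation}
and they satisfy $[X(m),Y(n)]=[X,Y](m+n)-m\tr(XY)\delta_{m+n,0}$. These currents are primary of weight one, so \eqref{primary} holds for $\omega$. The variables $x_{i,m}$ and $y_{i,m}$ have $\mathfrak{gl}_N$-weights $\epsilon_i$ and $-\epsilon_i$. We denote by $\tLA(-\Lambda_0)$ and $\tLC(-\Lambda_0)$ the subalgebras generated by $\mathfrak{sl}_N$ and by $\g$.

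Regard $a^\pm$ as columns of fields. The substitution $a^+\mapsto Ja^-$, $a^-\mapsto J^{-1}a^+$ is an involution of $M$ which induces $\theta$ on currents, and we call it $\theta$ as well. It interchanges the spans of the $a_i^+$ and of the $a_i^-$. So its two eigenspaces in weight $\frac12$ are copies of the vector representation of $\g$, and they generate commuting copies of $M_\ell$. Hence $M=M_\ell\otimes M_\ell$, with $\g$ embedded diagonally and $\theta$ acting as the parity of the second factor. By (F1),
\begin{equation}\label{W}
W=\{v\in M\mid v\text{ is even and }\theta v=v\}.
\end{equation}

Now let $R=\C[[t]]$. Put $x_i=\sum_m x_{i,m}t^m$ and $y_i=\sum_m y_{i,m}t^m$. In this way we view the elements of $M$ as polynomial functions of a row $x\in R^N$ and a column $y\in R^N$. The \emph{leading term} of a nonzero $v\in M$ is its homogeneous component of highest polynomial degree. The following observation is the one used in \cite{LL,LSS2}.

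\begin{lemma}\label{lead}
Let $A\subset GL_N(\C)$ be a connected algebraic group. Suppose that $v\ne0$ is killed by $X(n)$ for all $X\in\operatorname{Lie}A$ and $n\ge0$. Then the leading term $f$ of $v$ satisfies
\[
f(xg,g^{-1}y)=f(x,y)\qquad\text{for all } g\in A(R).
\]
\end{lemma}

\begin{proof}
For $n\ge0$, formula \eqref{modes} shows that $X(n)$ is the sum of the derivation
\[
\sum_{i,j}\sum_{m\ge0}X_{ij}\Big(x_{i,m}\frac{\partial}{\partial x_{j,m+n}}-y_{j,m}\frac{\partial}{\partial y_{i,m+n}}\Big)
\]
and an operator which lowers the degree by two. So this derivation kills $f$. It is the vector field $(t^nxX,-t^nXy)$, by which $Xt^n$ acts on pairs $(x,y)$. For some $d$, the function $f$ depends only on $x$ and $y$ modulo $t^d$. The group $A(R/t^dR)$ is connected, since the path $s\mapsto g(st)$ joins $g(t)$ to $g(0)\in A$. Its Lie algebra kills $f$, so it fixes $f$.
\end{proof}

\section{Commutants of level $-1$ affine vertex algebras in $W$}

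Fix a partition $\ell=\ell_1+\dots+\ell_k$. Split $\{1,\dots,N\}$ into sets $I_j$ of size $2\ell_j$, each stable under $i\mapsto N+1-i$. Let $U\subset W$ be the vertex subalgebra generated by the corresponding block subalgebra $\bigoplus_j\mathfrak{sp}_{2\ell_j}\subset\g$. The blocks lie in different tensor factors of $M$, so
\[
U=\widetilde L_{C_{\ell_1}^{(1)}}(-\Lambda_0)\otimes\dots\otimes\widetilde L_{C_{\ell_k}^{(1)}}(-\Lambda_0).
\]
For $k=1$ this is $\tLC(-\Lambda_0)$. For $k=\ell$ it is $\LS(-\Lambda_0)^{\otimes\ell}$, by (F2). Put
\[
H_j=\sum_{i\in I_j}x_{i,0}y_{i,0},\qquad \h=\C H_1\oplus\dots\oplus\C H_k .
\]
As a matrix, $-H_j$ is the projection onto the $j$-th block. Hence $H_j$ commutes with $U$, $\theta H_j=-H_j$, and $H_i(1)H_j=-2\ell_j\delta_{ij}\vac$. In particular, $\h$ generates a copy of $M_\h(1)$ in $\Com(U,M)$.

\begin{proposition}\label{com}
We have $\Com(U,M)=M_\h(1)$.
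\end{proposition}

\begin{proof}
Let $v\ne0$ commute with $U$, and let $f$ be its leading term. By Lemma~\ref{lead}, $f$ is invariant under $\prod_jSp_{2\ell_j}(R)$. Write
\[
q_j=\sum_{i\in I_j}x_iy_i=\sum_{m\ge0}q_{j,m}t^m .
\]

Consider first a single block, and a point $(x,y)$ at which $q=xy$ is a unit of $R$. Let $w$ be the column determined by $xu=q\langle u,w\rangle$ for all $u\in R^N$. Then $\langle y,w\rangle=1$. Since $R$ is local, the symplectic Gram--Schmidt process extends $y,w$ to a symplectic basis. That is, there is $g\in Sp_N(R)$ with $ge_1=y$ and $ge_N=w$. We have $xgu=q\langle gu,ge_N\rangle=qu_1$, so
\[
(xg,\,g^{-1}y)=(q\,e_1^T,\,e_1).
\]
Doing this in each block, and putting $i_j=\min I_j$, we get
\[
f(x,y)=f\Big(\sum_jq_je_{i_j}^T,\ \sum_je_{i_j}\Big)
\]
whenever all $q_{j,0}$ are nonzero. Both sides are polynomials, so the equality holds identically. Thus $f=F(q_{j,m})$ for a polynomial $F$, which we may take to be homogeneous.

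By \eqref{modes}, the operator $H_j(-m-1)$ is multiplication by $q_{j,m}$ plus terms which do not raise the degree. Hence the vector $v'=F\big(H_j(-m-1)\big)\vac\in M_\h(1)$ also has leading term $f$. The difference $v-v'$ commutes with $U$, and is zero or has smaller degree than $v$. Induction on the degree gives $v\in M_\h(1)$.
\end{proof}

The subalgebra $M_\h(1)$ is even and $\theta$ acts as $-1$ on $\h$. So \eqref{W} and Proposition~\ref{com} give the main theorem.

\begin{theorem}\label{thm:main}
For every partition of $\ell$ into $k$ parts,
\[
\Com(U,W)=M_\h(1)^+,\qquad\dim\h=k .
\]
The cases $k=\ell$ and $k=1$ are the two isomorphisms \eqref{main}.
\end{theorem}

Proposition~\ref{com} and \eqref{heis} also have the following consequence.

\begin{corollary}\label{zero}
A vector of positive weight in $M$ which commutes with both $U$ and $M_\h(1)$ is zero.
\end{corollary}

For example, let $\omega^U$ be the sum of the Sugawara vectors of the factors of $U$, and let $\omega^\h$ be the Virasoro vector of $M_\h(1)$. By \eqref{primary}, the corollary applies to $\omega-\omega^U-\omega^\h$. So $\omega-\omega^U=\omega^\h$, and Theorem~\ref{thm:main} is an equality of vertex operator algebras of central charge $k$.

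\section{The conformal embedding and its decomposition}\label{sec:conf}

From now on $\ell\ge2$. We abbreviate
\[
V=\tLA(-\Lambda_0),\qquad K=\tLC(-\Lambda_0),\qquad P=U(\hat\g)\,\p\subset V .
\]
Let $\omega^A$ and $\omega^C$ be the Sugawara vectors of $V$ and $K$. The current $H=\sum_{i=1}^Nx_{i,0}y_{i,0}$ is a scalar matrix, so it commutes with $V$.

\begin{proposition}\label{conf}
We have $\omega^A=\omega^C$.
\end{proposition}

\begin{proof}
The difference commutes with $K$ by \eqref{primary}, and with $H$ because it lies in $V$. Apply Corollary~\ref{zero} with $k=1$.
\end{proof}

\begin{lemma}\label{prod}
For $a,b\in\p$ and $n\in\Z$ we have $a(n)b\in K$.
\end{lemma}

\begin{proof}
This is clear for $n\ge0$, since $[\p,\p]\subset\g$. Suppose that it fails, and let $n\le-1$ be the largest index for which it does. The classes of the vectors $a(n)b$ span a nonzero $\g$-submodule $Z\subset V/K$. It has conformal weight $1-n\ge2$ and is a quotient of $\p\otimes\p$. For $X\in\g$ and $m>0$, the orthogonality of $\g$ and $\p$ and the choice of $n$ give
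\[
X(m)a(n)b=[X,a](m+n)b\in K .
\]
So the positive modes of $\hat\g$ kill $Z$. If $V_{C_\ell}(\mu)$ is a component of $Z$, Proposition~\ref{conf} and \eqref{casimir} show that $\Delta(\mu)=1-n$. By Lemma~\ref{finite}, $n=-1$ and $V_{C_\ell}(\mu)$ does not occur in $S^2\p$. However,
\[
a(-1)b-b(-1)a=[a,b](-2)\vac\in K,
\]
so $Z$ is a quotient of $S^2\p$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:dec}
We have $V=K\oplus P$, and the two summands are the eigenspaces of $\theta$.
\end{theorem}

\begin{proof}
Put $S=\C\vac\oplus\p$, so that $K+P=U(\hat\g)S$. Let $\hat\p$ be the span of the modes $a(n)$ with $a\in\p$. By Proposition~\ref{conf}, the translation operator $L(-1)$ of $V$ preserves $P$. Thus $a(-m-1)\vac=L(-1)^ma/m!$ lies in $P$ for all $m\ge0$. Together with Lemma~\ref{prod} this gives $\hat\p S\subset K+P$. Since $[\hat\g,\hat\p]\subset\hat\p$, we obtain
\[
\hat\p\,U(\hat\g)S\subset U(\hat\g)\,\hat\p S\subset K+P .
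\]
So $K+P$ contains $\vac$ and is stable under all modes of $\mathfrak{sl}_N$, and hence equals $V$. Finally, $\theta$ acts as $1$ on $K$ and as $-1$ on $P$.
\end{proof}

\begin{proposition}\label{simple}
The vertex algebra $V$ is simple.
\end{proposition}

\begin{proof}
In the lowest conformal weight space of a nonzero ideal, choose a highest weight vector $v$ for $\mathfrak{sl}_N$. It is killed by all positive modes of $\mathfrak{sl}_N$. Since $H(0)v=0$, it has a $\mathfrak{gl}_N$-weight $\lambda$ with $\sum_i\lambda_i=0$.

By Lemma~\ref{lead}, the leading term $f$ of $v$ is invariant under the upper unitriangular matrices over $R$. Choose a point where $f\ne0$ and where $x_1$ and $y_N$ are units. For $1<i<N$, use $1+cE_{1i}$ to cancel $x_i$ by a multiple of $x_1$, and $1+c'E_{iN}$ to cancel $y_i$ by a multiple of $y_N$. We reach a point where $f\ne0$ and $x_i=y_i=0$ for $1<i<N$. Thus some monomial of $f$ involves only the indices $1$ and $N$, and therefore $\lambda=s(\epsilon_1-\epsilon_N)$ for some $s\ge0$.

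The vector $v$ is also a highest weight vector for $\g$, of weight $2s\epsilon_1$. Computing its conformal weight by \eqref{casimir}, first with $\omega^A$ and then with $\omega^C$, we find
\[
s+\frac{s^2}{2\ell-1}=s+\frac{s^2}{\ell}.
\]
As $\ell\ge2$, this forces $s=0$. So $v$ has conformal weight zero, and the ideal contains $\vac$.
\end{proof}

By Theorem~\ref{thm:dec} and (F3), $K$ is simple and $P$ is irreducible. The lowest weight space of $P$ is $\p\cong V_{C_\ell}(\omega_2)$. This proves \eqref{dec}.

\begin{corollary}\label{cor:dec}
We have
\[
V=\LA(-\Lambda_0),\qquad K=\LC(-\Lambda_0),\qquad P=\LC(-2\Lambda_0+\Lambda_2).
\]
The embedding $K\subset V$ is conformal, and $V=K\oplus P$.
\end{corollary}

\section{Commutants in $\LC(-\Lambda_0)$}

We return to an arbitrary partition of $\ell$ into $k$ parts. Let $\h_0=\h\cap\mathfrak{sl}_N$. This is the orthogonal complement of $H=H_1+\dots+H_k$ in $\h$.

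\begin{theorem}
We have
\[
\Com\big(U,\LC(-\Lambda_0)\big)=M_{\h_0}(1)^+,\qquad \dim\h_0=k-1 .
\]
The case $k=\ell$ is \eqref{third}.
\end{theorem}

\begin{proof}
By Proposition~\ref{com}, $\Com(U,V)=V\cap M_\h(1)$. Since $V$ commutes with $H$, formula \eqref{heis} shows that this intersection lies in $M_{\h_0}(1)$. The reverse inclusion holds because $\h_0\subset\mathfrak{sl}_N$. Now take the fixed points of $\theta$, and use Theorem~\ref{thm:dec} and Corollary~\ref{cor:dec}.
\end{proof}

\end{document}
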